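# The source coding game with a cheating switcher and subsources with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the source coding game, an adversarial switcher builds a source by choosing among several subsources at each time. Palaiyanur, Chang and Sahai found the rate-distortion function when the subsources are IID and the switcher sees their realizations before choosing. We find it for all stationary ergodic subsources and every lookahead $k\in\{0,1,\ldots,\infty\}$. We also bound the value of looking more than $k$ steps ahead by an entropy difference. The constant in this bound is optimal, and the case $k=1$ contains the IID theorem.

The same authors suggested that, in the presence of memory, each additional step of lookahead should in general raise the rate strictly. For Hamming distortion, we prove this for a generic ergodic source, at every distortion where the rate is positive. We also prove it at small distortions for two independent copies of a binary Markov chain, over an open set of parameters. Over another open set of parameters it fails.

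## I. Introduction

### A. Motivation

A camera operator who picks among several views of a scene decides what the compressor will receive. A fixed-rate compressor must therefore be ready for the least convenient picks. Berger [1] modelled this as a game between a coder and a switcher. Palaiyanur, Chang and Sahai [2] let the switcher inspect the subsources before choosing. They showed that for memoryless subsources the present is worth knowing and the future is not.

With memory, a switcher that knows which letters it will be forced to output later can choose the current letter so as to make those letters harder to predict. Write $R^{(k)}(D)$ for the rate-distortion function under $k$-step lookahead. The closing section of [2] leaves sources with memory open and suggests that, in general,

$$R^{(0)}(D)<R^{(1)}(D)<R^{(2)}(D)<\cdots<R^{(\infty)}(D).\tag{1}$$

We determine $R^{(k)}(D)$ for every stationary ergodic collection of subsources, and we use the answer to establish (1).

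### B. Memory and causality in related problems

Zhao, Chia and Weissman [4] studied helpful actions taken before compression. Budkuley, Dey and Prabhakaran [5] studied a remote source observed through an adversarial channel. In both works the underlying source is memoryless.

Several of our tools have earlier origins. Coding according to empirical block distributions is a standard device of fixed-rate universal coding [6]. The comparison between dependent and independent blocks is due to Wyner and Ziv [7]. Our stationary strategies are relatives of the one-sided joinings of Hoffman and Rudolph [8], who also use entropy to prove closedness. Tightness of the Shannon lower bound at small distortions was proved by Gray [9] for Markov sources and by Hajek and Berger [10] for Markov random fields. We need a version that is uniform over unbounded interaction ranges, and we prove it by the cone argument familiar from transfer operators.

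### C. Results and organization of paper

Section II fixes the model and reviews the known cases. Section III gives the coding theorem, Theorem 3.1, with the bound on the value of lookahead. Section IV shows that (1) is generic among ergodic sources (Theorem 4.1). Section V has three examples: Markov chains that satisfy (1) (Theorem 5.1), Markov chains that violate it, and sources showing that the constant in Theorem 3.1 is optimal. Section VI lists what remains open. The three theorems are proved in full in the appendices.

## II. Problem Setup

### A. Notation

The source alphabet $\mathcal X$ and reconstruction alphabet $\widehat{\mathcal X}$ are finite. The distortion measure $d$ takes values in $[0,d^*]$, and $d_n$ is its average over $n$ letters. Logarithms are natural, and $h_b$ is the binary entropy function. We write $A_i^j=(A_i,\ldots,A_j)$, $A^n=A_1^n$ and $A_{<t}=(\ldots,A_{t-1})$.

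For a stationary finite-valued process $A$ with entropy rate $\bar H(A)$, set

$$\delta_n(A)=\tfrac1nH(A^n)-\bar H(A)=\tfrac1nI(A_1^n;A_{\le0}).$$

This quantity decreases to zero.

For $X^n$ with law $p$, let $R_n(p,D)$ be the minimum of $\frac1nI(X^n;\widehat X^n)$ subject to $\mathbb E d_n\le D$. Let $D_{\min}(p)$ be the least feasible $D$. We use the following standard facts [11], [12].

- $R_n$ is convex and nonincreasing in $D$, and jointly continuous on $\{D\ge D_{\min}(p)\}$. A codebook with average distortion at most $D$ has at least $e^{nR_n(p,D)}$ words.
- For $D>D_{\min}(p)$,
$$R_n(p,D)=\max_{s\ge0}\min_{\widehat q}\Big\{-\tfrac1n\mathbb E\ln\sum_{\widehat x^n}\widehat q(\widehat x^n)e^{-snd_n(X^n,\widehat x^n)}-sD\Big\},\tag{2}$$
where $\widehat q$ ranges over distributions on $\widehat{\mathcal X}^n$.
- *Type covering.* The length-$n$ words of a type $p$ with $D_{\min}(p)\le D$ can be covered within distortion $D$ by $e^{n(R_1(p,D)+o(1))}$ codewords, uniformly in $p$.
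- If $\mu$ is a stationary law with $n$-letter marginals $\mu_n$, then $R_{2n}(\mu_{2n},D)\le R_n(\mu_n,D)$. The limit $R(\mu,D)=\lim_nR_n(\mu_n,D)$ exists and equals the infimum over $n$.
- For Hamming distortion on $q$ letters and $D\le1-1/q$, the Shannon lower bound gives
$$\bar H(\mu)-h_b(D)-D\ln(q-1)\le R(\mu,D)\le R(\mu,0)=\bar H(\mu).\tag{3}$$
The first inequality is an equality for the uniform IID law. By (3) and convexity, the functions $R(\mu,\cdot)$ are equicontinuous on $[0,1]$.

### B. Arbitrarily varying sources with memory

At time $t$, the $m$ subsources produce $Z_t=(Z_{1,t},\ldots,Z_{m,t})\in\mathcal X^m$. The two-sided process $Z$ is stationary with law $\nu$, and the subsources may depend on one another. The switcher picks $S_t\in\{1,\ldots,m\}$, and the output is $X_t=Z_{S_t,t}$. The set of available letters is $V_t=\{Z_{1,t},\ldots,Z_{m,t}\}$.

In the game of length $n$ with *$k$-step lookahead*, $S_t$ is a function of $Z_1^{\min(n,t+k-1)}$ and of private randomness. Thus $k=0$ is strictly causal, $k=1$ is causal, and $k=\infty$ is full lookahead. Let $\mathcal C_n^{(k)}$ be the polytope of resulting laws of $X^n$. Let $M^{(k)}(n,D)$ be the least size of a codebook whose average distortion is at most $D$ under all these laws, and put

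$$R^{(k)}(D)=\limsup_n\tfrac1n\ln M^{(k)}(n,D).$$

Every attainable law has minimum distortion at most

$$D_{\min}^{(k)}=\mathbb E\max_l\mathbb E\big[\min_{\widehat x}d(Z_{l,0},\widehat x)\,\big|\,Z_{<k}\big].$$

This threshold is the same for all $k\ge1$. By martingale convergence the switcher can approach it, so $R^{(k)}$ is infinite below it. For Hamming distortion, $R^{(k)}(0)$ means the limit as $D\downarrow0$.

### C. Literature Review

*a) Strictly causal switcher, IID subsources.* Berger [1] showed that $R^{(0)}(D)$ is the maximum of $R_1(p,D)$ over the convex hull of the subsource distributions.

*b) Blind switcher, subsources with memory.* As described in [2], Dobrushin [3] treated independent subsources with memory when the switcher makes no observations.

*c) Cheating switcher, IID subsources.* Define

$$\mathcal C_n=\big\{p:\ p(A)\ge P(V_1\times\cdots\times V_n\subseteq A)\ \text{ for all }A\subseteq\mathcal X^n\big\}.$$

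The main theorem of [2] states that $R^{(1)}(D)=R^{(\infty)}(D)=\max_{p\in\mathcal C_1}R_1(p,D)$ when $Z$ is IID. Its proof shows that the laws of a letter selected from $V_1$ are exactly the members of $\mathcal C_1$. Applied to the alphabet $\mathcal X^n$, this gives $\mathcal C_n^{(k)}=\mathcal C_n$ for every $\nu$ whenever $k\ge n$.

## III. $R(D)$ for the cheating switcher with memory

Let $\mathcal J^{(k)}(\nu)$ be the set of stationary laws of $(Z,S)$ for which $Z\sim\nu$ and

$$S_{\le0}\text{ is conditionally independent of }Z_k\text{ given }Z_{<k}.\tag{4}$$

There is no condition (4) when $k=\infty$. By stationarity, (4) is equivalent to requiring that the law of $S_{\le t}$ given $Z$ depend only on $Z_{<t+k}$. Let $\mathcal C^{(k)}$ be the set of corresponding laws of the output process $X$.

**Theorem 3.1.** *Let $Z$ be stationary and ergodic, let $0\le k\le\infty$, and let $D>D_{\min}^{(k)}$. Then $\frac1n\ln M^{(k)}(n,D)$ converges, and*

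$$R^{(k)}(D)=\max_{\mu\in\mathcal C^{(k)}}R(\mu,D)=\lim_{n\to\infty}\ \max_{p\in\mathcal C_n^{(k)}}R_n(p,D).\tag{5}$$

*The set $\mathcal C^{(\infty)}$ consists of the stationary $\mu$ with $\mu_n\in\mathcal C_n$ for all $n$. For $1\le k<\infty$,*

$$\max_{p\in\mathcal C_k}R_k(p,D)-\delta_k(V)\ \le\ R^{(k)}(D)\ \le\ R^{(\infty)}(D)\ \le\ \max_{p\in\mathcal C_k}R_k(p,D).\tag{6}$$

*In particular,*

$$0\le R^{(\infty)}(D)-R^{(k)}(D)\le\tfrac1kH(V^k)-\bar H(V)\longrightarrow0.\tag{7}$$

*Remarks:*

- If $V$ is IID, then $\delta_1(V)=0$, and (6) with $k=1$ is the main theorem of [2].
- For no $k$ can the right side of (7) be multiplied by a universal constant smaller than one. See Section V-C.
- If $Z$ is Markov, then $\delta_k(V)\le I(Z_0;Z_1)/k$. Thus (6) reduces the computation of $R^{(\infty)}(D)$, with an explicit error, to the finite-dimensional maximization treated in [2].
- Ergodicity cannot be dropped from (5), even when $m=1$ [13].

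*Proof:* We outline the argument and give the details in Appendix A. Whatever the switcher does, a martingale estimate shows that the empirical statistics of $(Z,S)$ nearly satisfy (4). The coder therefore only has to cover words whose block frequencies are close to those of some $\mu\in\mathcal C^{(k)}$.

Conversely, the switcher approximates any stationary strategy by a rule with a finite window and repeats that rule on successive blocks. The coder gains only the mutual information between blocks, which is sublinear in the block length. When the blocks have length $k$, this gain is at most $k\delta_k(V)$. ∎

## IV. The value of each step of lookahead

In this section the distortion is Hamming, $|\mathcal X|=q\ge2$ and $m\ge2$. Ornstein's distance $\bar d(\nu,\nu')$ is the minimum of $P(Z_0\ne Z_0')$ over stationary couplings. The ergodic laws form a complete metric space $\mathcal E$ under $\bar d$, and $\bar d$-convergence implies both weak convergence and convergence of entropy rates [14]. The laws with mutually independent subsources form a closed subspace $\mathcal E_{\rm ind}$.

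**Theorem 4.1.** *Each of $\mathcal E$ and $\mathcal E_{\rm ind}$ contains a dense $G_\delta$ set of laws for which (1) holds at every $D\ge0$ with $R^{(\infty)}(D)>0$.*

*Remarks:*

- The range of $D$ is the largest possible, since all the rates vanish outside it.
- The range is nonempty whenever $Z$ has positive entropy rate, because then some subsource does too.

*Proof:* For each $k$ we build subsources from which uniform IID output can be made with lookahead $k+1$ but not with lookahead $k$. Splicing rare, long stretches of these subsources into any given source separates $R^{(k)}$ from $R^{(k+1)}$. Continuity and Baire's theorem then handle all $k$ and $D$ together. See Appendix B. ∎

## V. Examples

All examples use Hamming distortion. In the first two, the subsources are two independent copies of the stationary binary Markov chain with

$$P(1\mid1)=a,\qquad P(1\mid0)=b.$$

The sum $N_t=Z_{1,t}+Z_{2,t}$ is a Markov chain. The output is forced to be $0$ when $N_t=0$ and $1$ when $N_t=2$. The switcher has a choice when $N_t=1$. We call $Y_t=\min(N_t,1)$ the *greedy* output.

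### A. Two Markov subsources for which every step helps

**Theorem 5.1.** *There is an absolute constant $c_0>0$ with the following property. If $0<a^3/c_0\le b\le c_0a^2$, then there is a $D_0>0$ such that (1) holds for all $D\in[0,D_0]$. Moreover, for these $D$ and all $k\ge1$,*

$$0<R^{(\infty)}(D)-R^{(k+1)}(D)\le\tfrac12\big(R^{(\infty)}(D)-R^{(k)}(D)\big).$$

*Proof:* Ones arrive in rare, short clusters. With full lookahead, the best play is to keep the endpoints of each cluster and fill it with a uniformly random word that has no two adjacent zeros. In a cluster of length $\ell$, the second letter should then be zero with probability $F_{\ell-2}/F_\ell$, a ratio of Fibonacci numbers. This ratio is different for every $\ell$, and a switcher with finite lookahead cannot match it in long clusters. Appendix C bounds the resulting loss from both sides, and gives $R^{(\infty)}(D)$ as an explicit series. ∎

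### B. Two Markov subsources for which the future is useless

Let $(a,b)$ lie in a small neighborhood of $(0.1,0.1)$, and let $Q$ be the law of $Y^n$. At the center of the neighborhood, $N$ is IID with $P(N_t>0)=0.19$. Nearby, the conditional probability of $N_t>0$ given any values of its neighbors is still below $1/2$. Hence $Q$ decreases whenever a $0$ is changed to a $1$. Every output satisfies $X_t\le Y_t$, so $\mathbb E[-\ln Q(X^n)]\le H(Y^n)$.

The transition matrix of $N$ is positive and close to rank one, so it contracts Hilbert's projective metric by a factor of at most $1/2$. Conditioning on $Y_t$ does not expand that metric. The factors $P(Y_t\mid Y^{t-1})$ of $Q$ therefore satisfy the hypothesis of Lemma C.1. That lemma and (3) give, for small $D$,

$$R^{(1)}(D)=R^{(\infty)}(D)=\bar H(Y)-h_b(D).$$

So memory alone does not imply (1).

### C. Tightness of the lookahead bound

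Fix $k\ge1$ and $r>m\ge2$, and let $\mathcal X=\{1,\ldots,r\}^m$. Cut time into periods of length $2k$ with a uniformly random phase. Pair each time $t$ in the first half of a period with $t+k$. Given the phase, different pairs are independent.

For each pair, draw independent uniform $U\in\mathcal X$ and $J\in\{1,\ldots,m\}$. At time $t$, subsource $l$ outputs $U$ with its $l$th coordinate resampled independently. At time $t+k$, all subsources output $(J,U_J,1,\ldots,1)$. This process is ergodic, and its past determines the phase.

With lookahead $k+1$, the switcher takes $S_t=J$. The two outputs are then independent, with total entropy $(m+1)\ln r+\ln m$. With lookahead $k$, we have $P(S_t=J)=1/m$, and otherwise $X_t$ and $J$ reveal $U_J$. By Fano's inequality, the pair then has entropy at most $(m+\frac1m)\ln r+\ln m+\ln2$. Therefore

$$R^{(\infty)}(0)-R^{(k)}(0)\ge\tfrac12\big[(1-\tfrac1m)\ln r-\ln2\big],\qquad \delta_k(V)\le I(Z_1;Z_{\le0})\le\ln(2k)+\tfrac12\ln(mr).$$

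The ratio of these bounds tends to one as $r\to\infty$ and then $m\to\infty$. By continuity, the constant in (7) is also optimal among positive distortions.

## VI. Concluding Remarks

The IID solution of [2] has two parts: a worst-case formula, and the irrelevance of the future. The formula extends to all ergodic subsources. The irrelevance of the future is replaced by the sharp bound (7), and for a generic source every step of lookahead counts.

Several questions remain. Formula (5) is a limit of block expressions, as it already is for one subsource with memory. Theorem 5.1 covers only small distortions, and we have not classified the Markov chains that satisfy (1). We do not know whether a fixed Markov source can have a gap of order $1/k$ in (7). Noisy observations of subsources with memory are not treated here.

## Appendix A: Proof of Theorem 3.1

For any stationary $\nu$, ergodic or not, define

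$$\widetilde R^{(k)}(\nu,D)=\sup_{\mu\in\mathcal C^{(k)}}R(\mu,D),\qquad\widetilde R_n^{(k)}(\nu,D)=\max_{p\in\mathcal C_n^{(k)}}R_n(p,D).$$

Write $\nu_i\Rightarrow\nu$ if $\nu_i\to\nu$ weakly and $\bar H(\nu_i)\to\bar H(\nu)$.

**Lemma A.1.** *If $\nu_i\Rightarrow\nu$ and $\lambda_i\in\mathcal J^{(k)}(\nu_i)$ converge weakly to $\lambda$, then $\lambda\in\mathcal J^{(k)}(\nu)$.*

*Proof:* For $k=\infty$ this is clear. Otherwise, $H_\lambda(Z_k\mid Z_{<k},S_{\le0})\le\bar H(\nu)$, with equality exactly when (4) holds. The left side is an infimum of continuous functions of $\lambda$, so it is upper semicontinuous. Equality therefore passes to the limit. ∎

In particular, $\mathcal C^{(k)}$ is compact. Since $R(\cdot,D)$ is upper semicontinuous, the supremum defining $\widetilde R^{(k)}$ is attained.

### A. Achievability for the switcher

Let $B_1,B_2,\ldots$ be disjoint blocks of $X^n$, with reproductions $\widehat B_i$. The chain rule gives, as in [7],

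$$I(X^n;\widehat X^n)\ge\sum_iI(B_i;\widehat B_i)-\sum_iI(B_i;B^{i-1}).\tag{8}$$

Suppose the blocks have length $L$ and common law $p$, cover all but $O(1)$ letters, and satisfy $I(B_i;B^{i-1})\le L\epsilon$. By convexity, every reproduction with distortion at most $D$ then has

$$\tfrac1nI(X^n;\widehat X^n)\ge R_L(p,D)-\epsilon-o(1).\tag{9}$$

**Lemma A.2.** *For every stationary $\nu$ and $D>D_{\min}^{(k)}$,*

$$\widetilde R^{(k)}=\lim_n\widetilde R_n^{(k)}=\sup_L\big[\widetilde R_L^{(k)}-\delta_L(Z)\big].\tag{10}$$

*If $L\le k$, then also $\widetilde R^{(k)}\ge\widetilde R_L^{(k)}-\delta_L(V)$.*

*Proof:* Take a strategy that produces $p\in\mathcal C_L^{(k)}$. Run it on consecutive blocks with fresh randomness, starting from an independent uniform offset. The result belongs to $\mathcal J^{(k)}(\nu)$. Given the offset, data processing yields $I(B_i;B^{i-1})\le L\delta_L(Z)$. Conditioning on the offset changes mutual information by at most $\ln L$. So (9) and convexity give

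$$\widetilde R^{(k)}\ge R_L(p,D)-\delta_L(Z).$$

If $L\le k$, the switcher can instead draw $X^L$ from its conditional law given $V^L$. This preserves $p$ and replaces $Z$ by $V$ in the bound.

It remains to show that $\liminf_n\widetilde R_n^{(k)}\ge R(\mu,D)$ for the output $\mu$ of any $\lambda\in\mathcal J^{(k)}(\nu)$. For $k=\infty$ this holds because $\mu_n\in\mathcal C_n$. For finite $k$, condition (4) gives

$$\lambda(s^L\mid Z)=\prod_{t=1}^L\lambda(s_t\mid s^{t-1},Z_{<t+k}).$$

Replace $Z_{<t+k}$ by $Z_{-J}^{t+k-1}$ in each factor. This defines a rule with a finite window. By martingale convergence and Scheffé's lemma, its joint law of $(Z,S^L)$ tends to that under $\lambda$ in total variation as $J\to\infty$.

Repeat this rule on consecutive blocks, skipping $O(1)$ letters at the two ends. This is an allowed strategy in the game of length $n$. The blocks preceding a block placed at $[1,L]$ depend only on $Z_{\le k}$ and independent randomness. So (9) applies with $L\epsilon=I(X^L;Z_{\le k})$, computed under the rule. This quantity is continuous in total variation because $X^L$ is finite-valued. Letting $J\to\infty$ gives

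$$\liminf_n\widetilde R_n^{(k)}\ge R_L(\mu_L,D)-\tfrac1LI_\lambda(X^L;Z_{\le k}).$$

Finally, $I_\lambda(X^L;Z_{\le k})\le k\ln|\mathcal X|+(L-k)\delta_{L-k}(Z,S)=o(L)$. ∎

The codebook bound of Section II-A gives $\frac1n\ln M^{(k)}(n,D)\ge\widetilde R_n^{(k)}$. Hence $\liminf_n\frac1n\ln M^{(k)}(n,D)\ge\widetilde R^{(k)}$.

### B. Achievability for the coder

Now assume that $\nu$ is ergodic. Let $\mathcal K_L=\{\mu_L:\mu\in\mathcal C^{(k)}\}$.

**Lemma A.3.** *Fix $L$. The distance from the empirical law of the overlapping $L$-blocks of $X^n$ to $\mathcal K_L$ tends to zero in probability, uniformly over strategies with lookahead $k$.*

*Proof:* Choose any strategy for each $n$, and run them all on the same $Z$. It suffices to show that, almost surely, every limit point $\lambda$ of the empirical pattern frequencies of $(Z,S)$ lies in $\mathcal J^{(k)}(\nu)$. Such a limit is stationary, and its first marginal is $\nu$ by the ergodic theorem. This settles $k=\infty$.

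For finite $k$, let $\chi$ be the indicator of a finite pattern in $(Z_{<k},S_{\le0})$, and let $\chi_t$ be its shift by $t$. For each $z$, the variables

$$\chi_t\,\big[\mathbf 1(Z_{t+k}=z)-P(Z_{t+k}=z\mid Z_{<t+k})\big]$$

are bounded martingale differences for the filtration generated by $Z_{\le t+k}$ and the private randomness. By Azuma's inequality and the Borel–Cantelli lemma, their averages tend to zero almost surely.

Now condition on only the last $J$ letters of $Z_{<t+k}$. By the ergodic theorem, this changes the averages asymptotically by at most

$$\epsilon_J=\mathbb E\big|P(Z_k=z\mid Z_{<k})-P(Z_k=z\mid Z_{k-J}^{k-1})\big|.$$

Thus every limit point satisfies

$$\Big|\mathbb E_\lambda\,\chi\big[\mathbf 1(Z_k=z)-P(Z_k=z\mid Z_{k-J}^{k-1})\big]\Big|\le\epsilon_J$$

for the countably many choices of $\chi$, $z$ and $J$. Since $\epsilon_J\to0$, condition (4) follows. ∎

Fix $D'\in(D_{\min}^{(k)},D)$, $L$ and $\epsilon>0$. Choose a neighborhood $\mathcal U$ of $\mathcal K_L$ on which $R_L(\cdot,D')\le\max_{\mathcal K_L}R_L(\cdot,D')+\epsilon$.

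For a large fixed $N$, cut $x^n$ into segments of length $NL$. In each segment, choose an offset in $\{0,\ldots,L-1\}$ and read $N-1$ consecutive disjoint $L$-blocks. If the offsets are independent and uniform, the type of the collected blocks has variance $o(1)$. Its mean is within $O(1/N)+o(1)$ of the overlapping empirical law. By Lemma A.3, with probability tending to one uniformly over strategies, some choice of offsets puts this type in $\mathcal U$.

For every choice of offsets and every type in $\mathcal U$, apply type covering over the alphabet $\mathcal X^L$, and fill the unread positions arbitrarily. The union of these codebooks has average distortion at most $D'+d^*/N+o(1)$, which is below $D$ for large $N$. Its rate is at most

$$\max_{\mathcal K_L}R_L(\cdot,D')+\epsilon+\frac{\ln L}{NL}+o(1).$$

Let $N\to\infty$, $\epsilon\to0$ and $D'\uparrow D$. We obtain $R^{(k)}(D)\le\max_{\mu\in\mathcal C^{(k)}}R_L(\mu_L,D)$ for every $L$.

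Along $L=2^j$, the sets $\{\mu\in\mathcal C^{(k)}:R_L(\mu_L,D)\ge R^{(k)}(D)\}$ are therefore nonempty, compact and nested. A point in their intersection has $R(\mu,D)\ge R^{(k)}(D)$. This proves (5).

The first inequality in (6) is Lemma A.2 with $L=k$. The last holds because every $\mu\in\mathcal C^{(\infty)}$ has $\mu_k\in\mathcal C_k$ and $R(\mu,D)\le R_k(\mu_k,D)$.

Finally, suppose $\mu$ is stationary and $\mu_L\in\mathcal C_L$ for all $L$. The repeated strategies of Lemma A.2 with $p=\mu_L$ have outputs converging weakly to $\mu$. By compactness, $\mu\in\mathcal C^{(\infty)}$. ∎

## Appendix B: Proof of Theorem 4.1

Let $\mathcal X=\{0,\ldots,q-1\}$, and let $\mu_u$ be the uniform IID law.

**Lemma B.1.** *If $\nu_i\Rightarrow\nu$ and $D_i\to D$, then $\widetilde R^{(k)}(\nu_i,D_i)\to\widetilde R^{(k)}(\nu,D)$.*

*Proof:* By equicontinuity in $D$, we may take $D_i=D>0$. Equation (10) expresses $\widetilde R^{(k)}$ as a supremum of functions that are continuous under $\Rightarrow$. This gives lower semicontinuity. Lemma A.1 and the upper semicontinuity of $R(\cdot,D)$ give upper semicontinuity. ∎

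**Lemma B.2.** *For each finite $k$ there is a law $\nu_g$ for which $\mu_u\in\mathcal C^{(k+1)}\setminus\mathcal C^{(k)}$. Its subsources are independent, and each is a function of a stationary finite Markov chain.*

*Proof:* For $k=0$, take IID subsources that equal $0$ with probability $q^{-1/m}$ and are otherwise uniform on the nonzero letters. Choosing the first nonzero subsource, if there is one, produces $\mu_u$. With no lookahead, $P(X_0=0)=q^{-1/m}\ne1/q$.

For $k\ge1$, let every subsource except the first, $A$, be identically zero. Pair the times $t$ and $t+k$ as in Section V-C, with independent pairs. Let $A_{t+k}$ be uniform. Let $A_t$ be uniform if $A_{t+k}\ne0$, and uniform on the nonzero letters if $A_{t+k}=0$. The frequencies of zeros in the past reveal the phase.

With lookahead $k+1$, replace $A_t$ by $0$ with probability $1/q$ when $A_{t+k}=0$, and otherwise output $A$. This produces $\mu_u$.

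Suppose that lookahead $k$ also produced $\mu_u$. The output law given the phase is invariant under the shift by $2k$, and it is absolutely continuous with respect to $\mu_u$. Since $\mu_u$ is ergodic for that shift, the two laws are equal. Now fix the phase and a pair $(t,t+k)$. The event $X_t\ne0$ implies $A_t\ne0$, and $P(A_{t+k}=0\mid A_t)>1/q$ whenever $A_t\ne0$. By (4), $P(X_{t+k}=0\mid X_t\ne0)>1/q$, a contradiction. ∎

**Lemma B.3.** *Let $\nu=w\nu_g+(1-w)\nu'$, with $0<w<1$ and $\nu'$ stationary. If $\widetilde R^{(k)}(\nu,D)>0$, then $\widetilde R^{(k+1)}(\nu,D)>\widetilde R^{(k)}(\nu,D)$.*

*Proof:* Take an optimal $\lambda\in\mathcal J^{(k)}(\nu)$. Applying its conditional law of $S$ given $Z$ to $\nu_g$ and to $\nu'$ gives strategies with lookahead $k$. Call their outputs $\mu_g$ and $\mu'$. By Lemma B.2, $\mu_g\ne\mu_u$.

The density $d\nu_g/d\nu$ is shift invariant, so it is measurable with respect to every past $Z_{<t}$. Mixing strategies for $\nu_g$ and $\nu'$ therefore preserves (4). Hence $w\mu_u+(1-w)\mu'$ is attainable from $\nu$ with lookahead $k+1$.

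Conditioning on the label of a two-component mixture changes mutual information by at most $\ln2$. So, for any stationary $\mu$,

$$R(w\mu+(1-w)\mu',D)=\min_{wD_1+(1-w)D_2\le D}\big[wR(\mu,D_1)+(1-w)R(\mu',D_2)\big].\tag{11}$$

Let $(D_1,D_2)$ attain this minimum for $\mu=\mu_u$.

Suppose first that $D_1\ge1-1/q$. Then $R(\mu_u,\cdot)$ has value and derivative zero at $D_1$. If $R(\mu',D_2)$ were positive, its right derivative would be negative by convexity, and moving some distortion from $D_1$ to $D_2$ would lower (11). So $R(\mu',D_2)=0$. Since also $R(\mu_g,D_1)=0$, we get $\widetilde R^{(k)}(\nu,D)=0$, contrary to assumption.

Thus $D_1<1-1/q$. The $q$-ary symmetric channel with error probability $D_1$ has an invertible matrix, so it maps $\mu_g$ to a stationary law other than $\mu_u$. That law has entropy rate below $\ln q$. Using this test channel gives $R(\mu_g,D_1)<R(\mu_u,D_1)$. Hence (11) is strictly smaller for $\mu_g$ than for $\mu_u$. ∎

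**Lemma B.4.** *If $\widetilde R^{(1)}(\nu,D)=0$, then $\widetilde R^{(\infty)}(\nu,D)=0$.*

*Proof:* Let $\Pi=\bigcap_t\sigma(Z_{<t})$. Take $\lambda\in\mathcal J^{(\infty)}(\nu)$, with output $X\sim\mu$. Given $Z$, draw the positions $S'_t$ independently from $\lambda(S_t\in\cdot\mid Z_t,\Pi)$. This strategy lies in $\mathcal J^{(1)}(\nu)$, and its output $X_t'$ has the same law as $X_t$ given $\Pi$.

By assumption, $X'$ has test channels with distortion at most $D$ and mutual information $o(n)$. Conditioning on $\Pi$ does not increase that information. Apply (8), given $\Pi$, to the single letters in each residue class modulo $J$:

$$\tfrac1n\sum_tI(X'_t;\widehat X_t\mid\Pi)\le o(1)+I(Z_0;Z_{\le-J}\mid\Pi).$$

The last term tends to zero with $J$, by reverse martingale convergence. Pinsker's inequality now gives

$$D\ge\mathbb E\min_{\widehat x}\mathbb E[d(X_0,\widehat x)\mid\Pi].$$

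The minimizing letters form a stationary $\Pi$-measurable process. Any such finite-valued process has entropy rate zero, by the Rokhlin–Sinai theorem [15]. Using it as the reproduction shows that $R(\mu,D)=0$. ∎

For finite $k$ and $j\ge1$, let $\mathcal B_{k,j}$ be the set of stationary $\nu$ such that

$$\widetilde R^{(k)}(\nu,D)=\widetilde R^{(k+1)}(\nu,D)\ge1/j\quad\text{for some }D\in[0,1].$$

By Lemma B.1, this set is closed under $\Rightarrow$, and hence under $\bar d$-convergence. We show that its complement is dense in $\mathcal E$ and in $\mathcal E_{\rm ind}$.

Fix an ergodic $Z\sim\nu$ and $\epsilon\in(0,1)$. For each $l$, take a stationary finite Markov chain with two independent parts. One part generates the $l$th subsource of $\nu_g$. The other is a flag that is constant in time and is raised with probability $\epsilon$. Modify each chain so that at every step, with probability $\zeta$, it restarts from its stationary distribution. The $m$ chains are independent of each other and of $Z$.

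Replace $Z_{l,t}$ by the generated letter whenever flag $l$ is raised, and call the resulting law $\nu^\zeta$. Then $\bar d(\nu,\nu^\zeta)\le m\epsilon$, and independence of the subsources is preserved. For $\zeta>0$ the chains are mixing, so $\nu^\zeta$ is ergodic.

As $\zeta\to0$, we have $\nu^\zeta\to\nu^0$ weakly. If the chains have $K$ joint states, then $\delta_L(\nu^\zeta)\le\delta_L(\nu)+(\ln K)/L$ for all $\zeta\ge0$. The entropy rates therefore converge too, so $\nu^\zeta\Rightarrow\nu^0$. The law $\nu^0$ contains $\nu_g$ as a component of weight $\epsilon^m$. By Lemma B.3 it lies outside $\mathcal B_{k,j}$, and so does $\nu^\zeta$ for small $\zeta$.

By Baire's theorem, the laws outside every $\mathcal B_{k,j}$ form a dense $G_\delta$ in each space. For such a law, suppose $R^{(\infty)}(D)>0$. Lemma B.4 gives $R^{(k+1)}(D)>0$ for all $k\ge0$. Hence $R^{(k)}(D)<R^{(k+1)}(D)\le R^{(\infty)}(D)$ for all $k$. ∎

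## Appendix C: Proof of Theorem 5.1

### A. A bound at small distortion

Let $\mathcal H(K)$ be the class of positive functions $G$, each defined on binary words of a fixed length, such that

$$|\ln G(x)-\ln G(x')|\le K2^{-j}$$

whenever $x$ and $x'$ agree in their last $j\ge0$ letters.

**Lemma C.1.** *For every $K$ there is a $D_0>0$ with the following property. If $Q(x^n)=\prod_{t=1}^nG_t(x^t)$ with all $G_t\in\mathcal H(K)$, then for every law $p$ and $0<D\le D_0$,*

$$R_n(p,D)\le\frac1n\,\mathbb E_p\ln\frac{\sum_xQ(x)}{Q(X^n)}-h_b(D).$$

*Proof:* Let $\beta\le\beta_0=e^{-4K}/5$. Apply to $Q$ the inverse of the memoryless binary symmetric channel with crossover probability $\beta/(1+\beta)$. The value of the result at $\widehat x$ is a positive multiple of $\varphi_0$, where $\varphi_n=1$ and

$$\varphi_{t-1}(x)=(G_t\varphi_t)(x,\widehat x_t)-\beta\,(G_t\varphi_t)(x,1-\widehat x_t).$$

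Suppose $\varphi_t\in\mathcal H(3K)$. Then both functions $(G_t\varphi_t)(\cdot,c)$ lie in $\mathcal H(2K)$. Their ratio $r$ lies in $\mathcal H(4K)$ and is at most $e^{4K}$. Since $\beta r/(1-\beta r)\le1/4$, we get $1-\beta r\in\mathcal H(K)$, and hence $\varphi_{t-1}\in\mathcal H(3K)$. By induction, $\varphi_0>0$.

So the normalized $Q$ is the channel output for some input law $\widehat q$. Let $B$ denote the first term in the claimed bound. Using $\widehat q$ in (2) with $e^{-s}=\beta$ gives the value

$$B-\ln(1+\beta)+D\ln\beta\le B-h_b(D).$$

If $e^{-s}>\beta_0$, the law $\widehat q$ belonging to $\beta_0$ gives at most $B-\ln(1+\beta_0)$. It suffices to choose $D_0\le1/2$ with $h_b(D_0)\le\ln(1+\beta_0)$. ∎

### B. Clusters

Put $\gamma=b/a^2$, so that $\gamma\le c_0$ and $a\le c_0\gamma$. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, are absolute. The constant $c_0$ is chosen last. We write $x\approx y$ for $x=y(1+O(\gamma))$. Let $\eta=(1-b)^2$.

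A *cluster* starts at time $1$ if $N_{-1}=N_0=0$ and $N_1>0$. Let $\rho$ be the probability of this event. The cluster's length $\Lambda$ is the least $\ell\ge1$ with $N_{\ell+1}=N_{\ell+2}=0$. Probabilities concerning one cluster are conditioned on its start, and $P_\ell=P(\Lambda=\ell)$.

Deleting the $0\to0$ entry from the transition matrix of $N$ leaves

$$T=\begin{pmatrix}0&2b(1-b)&b^2\\(1-a)(1-b)&a+b-2ab&ab\\(1-a)^2&2a(1-a)&a^2\end{pmatrix}.$$

Let $\alpha_t(j)=P(N_t=j,\Lambda\ge t-1)$. Then $\alpha_t=\alpha_1T^{t-1}$ and $P_\ell=\eta\,\alpha_{\ell+1}(0)$.

Put $\sigma=(1/a,1,b)$. The matrix with entries $\sigma_iT_{ij}/(a\sigma_j)$ is within $O(\gamma)$ of the rank-one projection whose middle row is $(1,1,1)$ and whose other rows vanish. It therefore has a simple eigenvalue $1+O(\gamma)$, a spectral projection within $O(\gamma)$ of that projection, and a complementary part of norm $O(\gamma)$. Since $\alpha_1\approx(0,1,b/2)$, there are constants $A\approx1$ and $\tau\approx a$ such that

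$$\alpha_t\approx\tau^{t-1}(1/a,1,b)\quad(t\ge2),\qquad P_\ell=A\tau^{\ell-1}\big(1+O((C\gamma)^\ell)\big).\tag{12}$$

For each $j$ and $t\ge2$, the weights $\alpha_t(i)T_{ij}$ put a fraction $1-O(\gamma)$ of their mass on $i=1$. Using this twice gives

$$P\big((N_t,N_{t+1})\ne(1,1)\mid N_{t+2}^\infty,\ \Lambda>t\big)=O(\gamma)\qquad(t\ge2).\tag{13}$$

Column $0$ of $T$ is $\approx(0,1,1)$. By induction, for $i\ge2$, column $0$ of $T^i$ is proportional to a vector $\approx(2\gamma a,1,2)$. Indeed, if a nonnegative vector $y$ has $y_0\le3\gamma ay_1$ and $y_2\le3y_1$, then $Ty\approx y_1(2b,a,2a)$.

For $h\ge2$ and $\ell\ge h-1$, the probability $w_\ell(j)=P(N_h=j\mid\Lambda=\ell)$ is proportional to $\alpha_h(j)(T^{\ell+1-h})_{j0}$. Therefore

$$\big(w_\ell(0),w_\ell(2)\big)\approx\begin{cases}(1,0),&\ell=h-1,\\(0,b),&\ell=h,\\(2\gamma,2b),&\ell>h.\end{cases}\tag{14}$$

Call a binary word *legal* if it begins and ends with $1$ and contains no $00$. There are $F_\ell$ legal words of length $\ell$, where $F_{-1}=1$, $F_0=0$ and $F_{\ell+1}=F_\ell+F_{\ell-1}$. The fraction whose second letter is $0$ is $f_\ell=F_{\ell-2}/F_\ell$. Here the word $1$ is counted as having second letter $0$.

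By Cassini's identity, the increments of $f_\ell$ alternate in sign, and

$$g_\ell:=|f_{\ell+1}-f_\ell|=\frac1{F_\ell F_{\ell+1}},\qquad2\le\frac{g_\ell}{g_{\ell+1}}\le3.$$

Thus every $f_j$ with $j\ge\ell$ lies between $f_\ell$ and $f_{\ell+1}$. Also $f_\ell\to\phi^{-2}=0.3819\ldots$, where $\phi$ is the golden ratio. Define

$$W_\ell=\frac{(1-\eta)P_\ell}{\eta^{\ell+2}F_\ell},\qquad H^*=-\ln\eta-\rho\sum_\ell P_\ell\ln W_\ell,\qquad\Delta_k=H^*-h_b(D)-R^{(k)}(D).$$

Fix $k\ge1$ and take $h=k+1$ in (14). For $\vartheta=(\vartheta_0,\vartheta_1,\vartheta_2)$ and $\ell\ge k$, let $\widehat f_\ell(\vartheta)=\sum_jw_\ell(j)\vartheta_j$. With $u=\vartheta_0-\vartheta_1$ and $v=b(\vartheta_2-\vartheta_1)$, we have, entry by entry,

$$(\widehat f_k,\widehat f_{k+1},\widehat f_{k+2},\widehat f_{k+3},\ldots)=\vartheta_1+(u,v,2v,2v,\ldots)+O(\gamma)(|u|+|v|).\tag{15}$$

### C. Converse for the switcher

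**Lemma C.2.** *There is a $D_0>0$, independent of $k$, such that for $D\le D_0$ and $k\ge1$,*

$$\Delta_k\ge c\rho P_{k+3}g_k^2.$$

*If $g_{k+1}\ge2b/3$, then $\Delta_k\ge c\rho P_{k+2}g_k^2$.*

*Proof:* Define

$$e_k=\min_{\vartheta\in[0,1]^3}\sum_{\ell=k}^{k+3}P_\ell\big(\widehat f_\ell(\vartheta)-f_\ell\big)^2.$$

We first bound $e_k$ from below, and then show that $\Delta_k\ge\frac78\rho e_k$.

*Step 1: bounding $e_k$.* If the first three errors $|\widehat f_\ell-f_\ell|$ are at most $g_k$, then (15) gives $u,v=O(g_k)$, and so $\widehat f_{k+3}-\widehat f_{k+2}=O(\gamma g_k)$. The four errors thus cannot all be at most $g_{k+2}/4$. Hence $e_k\ge cP_{k+3}g_k^2$.

Next suppose that the first three errors are at most $g_{k+1}/100$. Then (15) gives $|v|\ge0.97g_{k+1}$. Since $|v|\le b$, we have $g_k=O(b)$ and hence $\vartheta_1=\phi^{-2}+O(b)$. Because $\vartheta_2\in[0,1]$, this implies $|v|\le0.62b$, and so $g_{k+1}<2b/3$. Therefore $g_{k+1}\ge2b/3$ implies $e_k\ge cP_{k+2}g_k^2$.

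*Step 2: a weight function for the coder.* For $k\le\ell\le k+3$, let $\psi_\ell=\widehat f_\ell-f_\ell$ at a minimizer. Set $\psi_\ell=0$ for other $\ell$. Then $|\psi_\ell|\le1$. Since the minimizer is a projection onto a convex set,

$$\sum_\ell P_\ell\psi_\ell\big(\widehat f_\ell(\vartheta)-f_\ell\big)\ge e_k=\sum_\ell P_\ell\psi_\ell^2\qquad\text{for all }\vartheta\in[0,1]^3.\tag{16}$$

Give each legal word $y$ of length $\ell$ the weight

$$W(y)=W_\ell\exp\big\{\psi_\ell(\mathbf 1(y_2=0)-f_\ell)-\psi_\ell^2/8\big\}.$$

Any $x^n$, padded with zeros, splits uniquely into legal words separated by two or more zeros. Set $Q(x^n)=\eta^n\prod W(y)$, with the product taken over these words.

By Hoeffding's lemma [16], the legal words of length $\ell$ have total weight at most $F_\ell W_\ell$. Given $N_{-1}=N_0=0$, the probability that $N_1^{n+2}$ has exactly a prescribed set of clusters, all inside $[1,n]$, is $\eta^{n+2}\prod F_\ell W_\ell$. Hence $\sum_xQ(x)\le\eta^{-2}$.

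We now check the hypothesis of Lemma C.1. Taking every $\vartheta_j=f_k$ shows that $e_k\le4P_kg_k^2$, so $\psi_\ell=O(a^{-3/2}2^{-\ell})$. Let $\kappa=\tau/(\eta\phi)\le a$. By (12) and Binet's formula,

$$\ln W(y)=\text{const}+(\ell-1)\ln\kappa+O(a^{-3/2}2^{-\ell}).$$

Charge the constant to the first letter of $y$. Charge $\ln\kappa$ or $2\ln\kappa$ to each later $1$, according to its distance from the preceding $1$. These charges depend only on the last three letters. Charge the remainder two steps after $y$ ends, or at time $n$ if that comes first. It depends only on the last $\ell+4$ letters. So $Q$ factors as Lemma C.1 requires, with $K$ depending on $(a,b)$ but not on $k$.

*Step 3: illegal outputs do not help.* Each legal word of the output lies inside one cluster of $N$. Consider a cluster of length $\ell$ on which the output is not legal. The output there consists of $j\ge0$ legal words of lengths $\ell_i<\ell$. Since $|\psi_\ell|\le1$, each weight of a word of length $\ell'$, and $W_{\ell'}$ itself, is within an absolute factor $C$ of $b\kappa^{\ell'-1}$. So the product of the $j$ weights, divided by $W_\ell$, is at least:

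- $1/(Cb)$ if $j=0$;
- $1/(C^2a)$ if $j=1$;
- $C^{-j-1}(b/a^3)^{j-1}$ if $j\ge2$, because $\sum_i(\ell_i-1)\le\ell-1-3(j-1)$.

All three bounds exceed $e$ when $c_0$ is small. Consequently, whether or not its output is legal, the cluster contributes at most

$$-\ln W_\ell-\psi_\ell\big(\mathbf 1(X_2=0)-f_\ell\big)+\psi_\ell^2/8\tag{17}$$

to $-\ln\prod W(y)$.

*Step 4: causality.* Take any $\lambda\in\mathcal J^{(k)}(\nu)$. By (4) and the Markov property, given $N_{k+1}$ and $\Lambda\ge k$, the letter $X_2$ is independent of $N_{k+2}^\infty$. Hence $P(X_2=0\mid\Lambda=\ell)=\widehat f_\ell(\vartheta)$ for $\ell\ge k$, where

$$\vartheta_j=P(X_2=0\mid N_{k+1}=j,\ \Lambda\ge k).$$

Average (17) over the clusters and use (16). The clusters cut by the ends of $[1,n]$ contribute $O(1)$ in expectation, so

$$\tfrac1n\mathbb E[-\ln Q(X^n)]\le H^*-\tfrac78\rho e_k+o(1).$$

Lemma C.1 and Theorem 3.1 give $\Delta_k\ge\frac78\rho e_k$ for $0<D\le D_0$. Continuity extends this to $D=0$. ∎

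### D. Achievability for the switcher

**Lemma C.3.** *For $k\ge2$ and $D\le1/2$,*

$$\Delta_k\le C\rho P_{k+2}g_k^2.$$

*If $k\ge3$ and $g_{k+1}\le b/3$, then $\Delta_k\le C\rho P_{k+3}g_k^2$.*

*Proof:* We use strategies that treat each cluster separately and output a legal word on it. Let $p_\ell$ be the law of that word given $\Lambda=\ell$.

After two zeros, the output continues with a zero with probability $\eta$, or with $y00$ with probability $(1-\eta)P_\ell p_\ell(y)$. Computing the entropy rate of this regenerative process and applying (3) gives

$$\Delta_k\le\rho\sum_\ell P_\ell\big(\ln F_\ell-H(p_\ell)\big).\tag{18}$$

For $k=2$, play greedily, except that $X_2$ is set to $0$ with a fixed probability when $N_2=N_3=1$. By (13), this probability can be chosen to make $p_3$ uniform. Then (18) is $O(\rho P_4)$, as required. From now on, $k\ge3$.

*Step 1: target probabilities.* Call $t$ a *decision time* if $2\le t<\Lambda$ and $X_{t-1}=1$. A uniformly random legal word has a zero at such a time with conditional probability $f_{\Lambda-t+2}$. The switcher will approximate this by

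$$\theta_t=\begin{cases}f_{\Lambda-t+2},&\Lambda\le t+k-3,\\f_k,&\Lambda>t+k-3,\ t\ge4,\\\vartheta^{(t)}_{N_{t+k-1}},&\Lambda>t+k-3,\ t\in\{2,3\}.\end{cases}$$

The vectors $\vartheta^{(2)},\vartheta^{(3)}\in[\frac1{30},\frac{29}{30}]^3$ are chosen in Step 3. On $\{\Lambda>t\}$, the target $\theta_t$ is a function of $N_{t+2}^{t+k-1}$ with values in $[\frac1{30},\frac{29}{30}]$.

*Step 2: meeting the targets.* The switcher plays greedily, except that it may output $0$ at a decision time with $N_t=N_{t+1}=1$. The resulting word is always legal. We show by induction that it can arrange

$$P(X_t=0\mid X^{t-1},N_{t+2}^\infty,\Lambda>t)=\theta_t\tag{19}$$

at every decision time.

Assume (19) at earlier times, and fix a possible value of $X^{t-1}$. Compare its likelihood given $(N_t^\infty,\Lambda>t)$ with its likelihood given $(N_{t+2}^\infty,\Lambda>t)$, expanding both by the chain rule. Times that are not decision times contribute a factor of $1$. For $4\le s\le t-2$, the factors at time $s$ agree by (19), because $\theta_s$ is a function of $\Lambda$ and both conditionings determine $\Lambda$.

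Only $s\in\{2,3,t-1\}$ remain. Under the second conditioning, each of these factors is at least $1/30$, again by (19). The likelihood ratio is thus at most $30^3$. By Bayes' rule and (13),

$$P\big((N_t,N_{t+1})\ne(1,1)\mid X^{t-1},N_{t+2}^\infty,\Lambda>t\big)=O(\gamma)\le\tfrac1{30}.$$

Never taking the optional zero therefore makes the left side of (19) at most $1/30$. Always taking it makes the left side at least $29/30$. Taking it with a suitable intermediate probability gives (19).

By induction and the Markov property, this probability depends only on $X^{t-1}$ and on $N$ from time $t+2$ to time $\min(t+k-1,\Lambda+2)$. So the rule has lookahead $k$ and uses only its own cluster.

*Step 3: the entropy loss.* The ideal probabilities $f_{\ell-t+2}$ lie in $[1/3,1/2]$. The chain rule for relative entropy and its $\chi^2$ upper bound give

$$\ln F_\ell-H(p_\ell)\le\tfrac92\,\mathbb E\Big[\sum_{t}\big(\mathbb E[\theta_t\mid X^{t-1},\Lambda=\ell]-f_{\ell-t+2}\big)^2\,\Big|\,\Lambda=\ell\Big],\tag{20}$$

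where the sum is over decision times.

First take $\vartheta^{(2)}=\vartheta^{(3)}=(f_k,f_{k+1},f_{k+1})$. For $t\in\{2,3\}$, the target is ideal when $\ell\le t+k-1$, since $N_{\ell+1}=0$ and $N_\ell>0$. For $t\ge4$, it is ideal when $\ell\le t+k-2$. So the term $t=2$ in (20) vanishes for $\ell\le k+1$, and all other terms vanish for $\ell\le k+2$. In general, at most $\ell-k$ terms are nonzero, and each is at most $g_k^2$. The first bound follows from (12) and (18).

Now suppose $g_{k+1}\le b/3$. Keep $\vartheta^{(3)}$, and choose $\vartheta=\vartheta^{(2)}$ to solve $\widehat f_\ell(\vartheta)=f_\ell$ for $\ell=k,k+1,k+2$. By (15), this linear system in $(\vartheta_1,u,v)$ is invertible. Its solution has $u=O(g_k)$ and $|v|\approx g_{k+1}$. Thus

$$\vartheta_0,\vartheta_1=\phi^{-2}+O(b),\qquad|\vartheta_2-\vartheta_1|\le\tfrac13+O(\gamma).$$

Since $\phi^{-2}-\frac13>\frac1{30}$, this vector is admissible. Now (20) vanishes for $\ell\le k+2$, and by (15) it is $O((\ell-k)g_k^2)$ for larger $\ell$. The second bound follows. ∎

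### E. Completing the proof

Let $k\ge1$ and $D\le D_0$. There are two cases.

- If $g_{k+1}\ge2b/3$, Lemmas C.2 and C.3 give $\Delta_k\ge c\rho P_{k+2}g_k^2$ and $\Delta_{k+1}\le C\rho P_{k+3}g_k^2$.
- Otherwise, $k\ge2$ and $g_{k+2}\le g_{k+1}/2<b/3$. The lemmas then give $\Delta_k\ge c\rho P_{k+3}g_k^2$ and $\Delta_{k+1}\le C\rho P_{k+4}g_k^2$.

In both cases, (12) yields $0<\Delta_{k+1}\le O(a)\Delta_k\le\frac12\Delta_k$. In particular $\Delta_k\to0$, so (7) shows that

$$R^{(\infty)}(D)=H^*-h_b(D),\qquad\Delta_k=R^{(\infty)}(D)-R^{(k)}(D).$$

It remains to compare $k=0$ with $k=1$. We have $P(N_t>0)\le4b$. With no lookahead, $P(X_t=1)\le b+4ab$, and therefore $R^{(0)}(0)\le h_b(b+4ab)$. The greedy rule gives

$$R^{(1)}(0)\ge H(Y_1\mid N_0)\ge(1-4b)\,h_b(2b-b^2).$$

The ratio of the second bound to the first tends to $2$ as $c_0\to0$. By continuity, $R^{(0)}(D)<R^{(1)}(D)$ on $[0,D_0]$, after decreasing $D_0$ if necessary. ∎

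## References

[1] T. Berger, "The source coding game," *IEEE Trans. Inform. Theory*, vol. 17, pp. 71–76, 1971.

[2] H. Palaiyanur, C. Chang, and A. Sahai, "The source coding game with a cheating switcher," arXiv:0712.2870, 2007.

[3] R. Dobrushin, "Unified methods for the transmission of information: The general case," *Sov. Math.*, vol. 4, pp. 284–292, 1963.

[4] L. Zhao, Y.-K. Chia, and T. Weissman, "Compression with actions," arXiv:1204.2331, 2012.

[5] A. J. Budkuley, B. K. Dey, and V. M. Prabhakaran, "Coding for arbitrarily varying remote sources," arXiv:1704.07693, 2017.

[6] J. Ziv, "Coding of sources with unknown statistics, Part II: Distortion relative to a fidelity criterion," *IEEE Trans. Inform. Theory*, vol. 18, 1972.

[7] A. D. Wyner and J. Ziv, "Bounds on the rate-distortion function for stationary sources with memory," *IEEE Trans. Inform. Theory*, vol. 17, 1971.

[8] C. Hoffman and D. Rudolph, "Uniform endomorphisms which are isomorphic to a Bernoulli shift," *Ann. of Math.*, vol. 156, 2002.

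[9] R. M. Gray, "Rate distortion functions for finite-state finite-alphabet Markov sources," *IEEE Trans. Inform. Theory*, vol. 17, 1971.

[10] B. Hajek and T. Berger, "A decomposition theorem for binary Markov random fields," *Ann. Probab.*, vol. 15, pp. 1112–1125, 1987.

[11] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge University Press, 2011.

[12] R. M. Gray, *Entropy and Information Theory*, 2nd ed. Springer, 2011.

[13] R. M. Gray and L. D. Davisson, "Source coding theorems without the ergodic assumption," *IEEE Trans. Inform. Theory*, vol. 20, 1974.

[14] P. C. Shields, *The Ergodic Theory of Discrete Sample Paths*. American Mathematical Society, 1996.

[15] E. Glasner, *Ergodic Theory via Joinings*. American Mathematical Society, 2003.

[16] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, pp. 13–30, 1963.
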